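\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\mir}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{The Equivariant Serre Problem for Finite Groups on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite subgroups $G$ of $\GL_2(\C)$ for which every $G$-equivariant algebraic vector bundle on $\C^2$ is trivial. They are the groups for which the branch curve of $\C^2\to\C^2/G$ is seminormal, and this is equivalent to an inequality on the number of mirrors of $G$. For every other group we construct a continuum of pairwise non-isomorphic bundles of rank two. In particular, the answer is negative for all nonabelian reflection groups of rank two, and positive for all but finitely many primitive groups.

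\medskip
\noindent\textbf{AMS Subject Classification Numbers}\\
14R20 (group actions on affine varieties); 13C10 (projective and free modules); 13A50 (invariant theory); 19A13 (stability for projective modules).

\medskip
\noindent\textbf{Key words}\\
Equivariant Serre Problem, Polyhedral Groups, Seminormality, Cancellation
\end{abstract}

\section{Introduction}
An equivariant vector bundle on a representation $V$ of a complex reductive group $G$ is an algebraic vector bundle to which the action lifts, linearly on the fibres. It is called trivial if it is isomorphic to $V\times F$ for a representation $F$. By the theorem of Quillen and Suslin the underlying bundle is always trivial. The \emph{equivariant Serre problem} asks when the trivialisation can be made equivariant; see \cite{Kr} for a survey. For a finite group, this is the question whether all finitely generated projective modules over the skew group ring $\C[V]\rtimes G$ are induced from $\C G$.

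Bass and Haboush proved that equivariant bundles on $V$ are stably trivial \cite{BH}. Schwarz found the first nontrivial ones \cite{Sch}, and Knop found examples for all nonabelian connected groups \cite{Kn}. For abelian groups the answer is positive, by work of Masuda, Moser-Jauslin and Petrie \cite{MMP}. Representations with a one-dimensional quotient were analysed by Kraft and Schwarz \cite{KS}. An infinite reductive subgroup of $\GL_2(\C)$ has a quotient of dimension at most one, so on the plane it is the finite groups that lie beyond that theory. The results for nonabelian finite groups that are closest to ours are counterexamples. Masuda and Petrie constructed them for certain dihedral groups \cite{MP}, Mederer found dihedral examples parametrised by the K\"ahler differentials of $\C$ over $\mathbb{Q}$ \cite{Me}, and Freudenburg and Moser-Jauslin gave an explicit example for the symmetric group $S_3$ \cite{FM}. We are not aware of an earlier criterion that applies to all finite subgroups of $\GL_2(\C)$.

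In this paper we solve the problem for all these groups. A \emph{mirror} of $G<\GL_2(\C)$ is a line that is fixed pointwise by a nontrivial element. The stabiliser of a mirror $\ell$ acts on $\ell$ through a cyclic group, of order $k_\ell$ say. We prove (Theorem \ref{thm:main}) that all equivariant bundles on the plane are trivial if and only if
\begin{equation}\label{eq:criterion}
\#\{\text{mirrors }\ell \;|\; k_\ell \text{ divides } n\}\le n+1\qquad\text{for all }n\ge1.
\end{equation}
In geometric terms, (\ref{eq:criterion}) says that the image of the mirrors in $\C^2/G$ is a seminormal curve. The answer depends on the linear group in a rather delicate way. It is negative for $S_3$ and positive for $S_3\times\mu_5$, where $\mu_5$ acts by scalars. Among the groups of icosahedral type it is negative for exactly fifteen.

Both halves of the proof begin on the union of the mirrors. If (\ref{eq:criterion}) holds, interpolation on the projective line trivialises a given bundle there. We then extend the conclusion to the plane by a relative and equivariant form of the cancellation arguments of Bass \cite{Ba} and Suslin \cite{Su}, together with a theorem of Anderson \cite{An}. If (\ref{eq:criterion}) fails, the orbit structure of the polyhedral groups produces an invariant rational $1$-form with poles along the mirrors. Evaluating this form on the zeros of a section gives an obstruction to triviality with values in $\Omega^1_{\C/\mathbb{Q}}$. The use of differential forms to detect zero-cycles goes back to Mumford \cite{Mu}, and the appearance of $\Omega^1_{\C/\mathbb{Q}}$ in the present problem is due to Mederer.

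Section \ref{sec:mirrors} relates (\ref{eq:criterion}) to seminormality and to invariant forms. Sections \ref{sec:restriction} and \ref{sec:cancellation} contain the positive half of the result, and Section \ref{sec:differentials} the negative half. They are put together in Section \ref{sec:main}. An appendix works out the criterion for some families of groups.

\section{Mirrors and Polyhedral Groups}\label{sec:mirrors}
Throughout, $V=\C^2$ and $G<\GL(V)$ is finite. We write $R=\C[V]=\C[x,y]$ and $S=R^G$, with homogeneous parts $R_n$ and $S_n$. For a line $\ell$ through the origin, let $p_\ell$ be a linear form vanishing on it, $N_\ell$ its stabiliser, $H_\ell$ its pointwise stabiliser, and $k_\ell=|N_\ell/H_\ell|$. The group $N_\ell$ is diagonalisable, hence abelian. If $t$ is a linear coordinate on $\ell$, then $\C[\ell]^{N_\ell}=\C[t^{k_\ell}]$.

Let $\mir$ be the set of mirrors, and put
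\[\mir_n=\{\ell\in\mir\;|\;k_\ell\text{ divides }n\},\qquad M_n=|\mir_n|.\]
Let $A\subset V$ be the union of the mirrors and the origin. The action of $G$ on $V\setminus A$ is free.

\begin{Definition}
Let $J\subset S$ be the ideal of invariants vanishing on $A$. The \emph{branch curve} is $D=\operatorname{Spec}S/J\subset V/G$. It is a point if there are no mirrors.
\end{Definition}

The normalisation of $D$ has one affine line $\operatorname{Spec}\C[t^{k_\ell}]$ for each orbit of mirrors, and the images of these lines meet only at the origin. Thus $D$ is \emph{seminormal} precisely when $S/J$ consists of all tuples of polynomials on these lines with a common constant term. Equivalently, the restriction maps
\begin{equation}\label{eq:restriction}
S_n\longrightarrow\Big(\bigoplus_{\ell\in\mir}\C[\ell]_n\Big)^G=\Big(\bigoplus_{\ell\in\mir_n}\C[\ell]_n\Big)^G
\end{equation}
are surjective for all $n\ge 1$. The dimension of the target is the number of orbits in $\mir_n$.

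For $n\ge1$ let $\Theta_n$ be the $G$-module of rational $1$-forms
\begin{equation}\label{eq:theta}
\theta=h(x,y)\,\frac{x\,dy-y\,dx}{\prod_{\ell\in\mir_n}p_\ell},\qquad h\in R_{M_n-n-2}.
\end{equation}
It is zero if $M_n\le n+1$.

\begin{Lemma}\label{lem:residues}
The cokernel of the restriction map $R_n\to\bigoplus_{\ell\in\mir_n}\C[\ell]_n$ is dual to $\Theta_n$ as a $G$-module. In particular, this map is surjective if $M_n\le n+1$.
\end{Lemma}
\begin{proof}
By Lagrange interpolation the cokernel has dimension $\max(M_n-n-1,0)=\dim\Theta_n$. For $f\in R_n$ and $\theta\in\Theta_n$, the product $f\theta$ is a rational form on $\mathbb{P}(V)$ with at most simple poles, all in $\mir_n$. Its residue at $\ell$ depends only on $f|_\ell$. Summing residues therefore defines an invariant pairing between $\bigoplus\C[\ell]_n$ and $\Theta_n$, and the image of $R_n$ pairs to zero by the residue theorem. If $\theta$ pairs to zero with everything, then $h$ is divisible by $\prod p_\ell$, and so $h=0$.
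\end{proof}

Let $Z$ be the subgroup of scalars in $G$, so that $\Gbar=G/Z$ acts faithfully on $\mathbb{P}(V)$. We call a point exceptional if its stabiliser in $\Gbar$ is nontrivial. All mirrors are exceptional. We recall Klein's classification. If $\Gbar$ is cyclic, there are at most two exceptional points. Otherwise there are three exceptional orbits, whose stabilisers have orders
\[(m,2,2),\quad(3,3,2),\quad(4,3,2)\quad\text{or}\quad(5,3,2).\]
The sizes of these orbits add up to $|\Gbar|+2$, and each is at most $|\Gbar|/2$.

The next result says that whenever one of the spaces $\Theta_n$ is nonzero, one of them contains an invariant.

\begin{Proposition}\label{prop:numerical}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M_n\le n+1$ for all $n\ge1$.
\item[(b)] $\Theta_n^G=0$ for all $n\ge1$.
\item[(c)] The branch curve $D$ is seminormal.
\end{enumerate}
\end{Proposition}
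\begin{proof}
Clearly (a) implies (b). Taking invariants in Lemma \ref{lem:residues} shows that (b) and (c) are equivalent.

Assume (c), and suppose that $n$ is minimal with $M_n\ge n+2$. Then there are at least three mirrors, so $\Gbar$ is not cyclic. Let $\mir_n$ consist of $r$ orbits. Since (\ref{eq:restriction}) is surjective, $\dim S_n\ge r$. Hence some nonzero element of $S_n$ vanishes on $r-1$ free orbits of $\Gbar$, and $n\ge(r-1)|\Gbar|$. If $r=2$ this gives $M_n\le|\Gbar|\le n$, and if $r=3$ it gives $M_n=|\Gbar|+2\le n$. So $\mir_n$ is a single orbit.

Let $\ell\in\mir_n$ have a stabiliser of order $\nu$ in $\Gbar$. By minimality,
\[n=k_\ell=|Z|\,\nu/|H_\ell|\le |Z|\,\nu/2 .\]
Choose $f\in S_n$ that does not vanish on $\ell$. Its zeros in $\mathbb{P}(V)$ form orbits of size at most $n<M_n$. Thus some stabiliser has order greater than $\nu$, which forces $\nu\le3$ and $n<2|Z|$.

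Now let $\ell'\notin\mir_n$ be exceptional, and suppose that $f$ does not vanish on $\ell'$. Then $k_{\ell'}$ divides $n$, so $\ell'$ is not a mirror. Consequently $k_{\ell'}=|N_{\ell'}|\ge2|Z|>n$, which is absurd. Hence $f$ vanishes on both of the other exceptional orbits, and
\[n\ge|\Gbar|+2-M_n\ge M_n+2.\]
This contradiction proves (a).
\end{proof}

\section{Trivialising Along the Mirrors}\label{sec:restriction}
By a \emph{$G$-bundle} $E$ we mean a finitely generated projective $R$-module with a compatible action of $G$. Its \emph{fibre} is the representation of $G$ on the fibre over the origin. The trivial bundle with fibre $F$ is $R\otimes F$. We use three elementary facts.

\begin{enumerate}
\item[(B1)] An equivariant map from a $G$-bundle lifts equivariantly along any equivariant surjection. This follows by averaging.
\item[(B2)] A $G$-bundle of rank one is trivial. Indeed, it is free over $R$, and its generator is unique up to a constant.
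\item[(B3)] Let $M$ be a $G$-bundle of rank $r$, let $m\in M^G$, and let $\mathfrak a\subset S$ be an ideal. Let $W\subset V\setminus A$ be locally closed and disjoint from the zero set of $\mathfrak a$. Then for a suitable $m'\in\mathfrak aM^G$, the zeros of $m+m'$ in $W$ form a set of dimension at most $\dim W-r$.
\end{enumerate}
To see (B3), note that the orbits in $V\setminus A$ are free, so finitely many elements of $\mathfrak aM^G$ span every fibre over $W$. A dimension count shows that a general linear combination of them will do. In particular, finitely many sets $W$ can be treated at once. The same argument applies to equivariant bundles on a closed $G$-stable curve in $V$ that does not meet $A$.

We first work on one mirror $\ell$. Write $N=N_\ell$, $H=H_\ell$, $k=k_\ell$ and $\C[\ell]=\C[t]$. A representation $F$ of $N$ is the direct sum of its $H$-eigenspaces $F_j$. An $N$-equivariant endomorphism $u$ of $\C[t]\otimes F$ preserves each $\C[t]\otimes F_j$, and its trace and determinant on this summand lie in $\C[t^k]$.

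\begin{Lemma}\label{lem:line}
\begin{enumerate}
\item[(i)] Every $N$-equivariant bundle on $\ell$ is trivial.
\item[(ii)] Let $b\ge1$, and let $u$ be an $N$-equivariant endomorphism of $\C[t]\otimes F$ with $u(0)=1$ and $\det(u|F_j)\equiv1\bmod t^b$ for all $j$. Then $u$ is congruent modulo $t^b$ to an $N$-equivariant automorphism.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The ring $\C[t]$ is graded by the characters of $N$, and each nonzero homogeneous ideal has a homogeneous generator. The usual induction shows that graded submodules of graded free modules of finite rank are graded free.

(ii) We may assume $F=F_j$. Choose a basis of eigenvectors for $N$. A matrix is equivariant if and only if its $(\alpha,\beta)$ entry lies in $t^{w_{\alpha\beta}}\C[t^k]$, for certain integers $0\le w_{\alpha\beta}<k$ with $w_{\alpha\beta}+w_{\beta\alpha}\equiv0\bmod k$. Equivariant elementary matrices modulo $t^b$ lift to equivariant automorphisms, so it is enough to write $u$ as a product of those.

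Since $u(0)=1$, Gaussian elimination modulo $t^b$ reduces $u$ to a diagonal matrix of determinant one. This is a product of matrices $\operatorname{diag}(d,d^{-1})$ acting on pairs of basis vectors, with $d\in1+t^k\C[t^k]$. For the pair $(\alpha,\beta)$ put $p=t^{w_{\alpha\beta}}$ and $q=(d-1)/p\in t^{w_{\beta\alpha}}\C[t^k]$. Then
\begin{equation}\label{eq:whitehead}
\operatorname{diag}(d,d^{-1})=e_{21}(-q/d)\,e_{12}(p)\,e_{21}(q)\,e_{12}(-p/d),
\end{equation}
and all four factors are equivariant.
\end{proof}

\begin{Proposition}\label{prop:mirrors}
Suppose that $M_n\le n+1$ for all $n\ge1$, and let $E$ be a $G$-bundle with fibre $F$. Then there is an equivariant map $\varphi:R\otimes F\to E$ that is an isomorphism at every point of $A$.
\end{Proposition}
\begin{proof}
By (B1) there is an equivariant map $\sigma:R\otimes F\to E$ that is the identity at the origin. We may assume that the number $b$ of mirrors is positive. For one mirror $\ell$ in each orbit, Lemma \ref{lem:line}(i) gives an $N_\ell$-equivariant isomorphism $\tau_\ell:\C[t]\otimes F\to E|_\ell$, which we take to be the identity at the origin. Put $u_\ell=\tau_\ell^{-1}\sigma|_\ell$ and write
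\[\log\det(u_\ell|F_j)=\sum_{n\ge1}c_{\ell,j,n}\,t^n,\]
where the $F_j$ are the nonzero $H_\ell$-eigenspaces. Here $c_{\ell,j,n}=0$ unless $\ell\in\mir_n$.

Let $\pi_j$ be the projection onto $F_j$. For $\ell\in\mir_n$ the element
\[-\sum_j\frac{c_{\ell,j,n}}{\dim F_j}\,t^n\otimes\pi_j\]
is $N_\ell$-invariant. Transporting these elements along the orbits gives a $G$-invariant element of $\bigoplus_{\ell\in\mir_n}\C[\ell]_n\otimes\End F$. By Lemma \ref{lem:residues} and averaging, it is the restriction of some $X_n\in(R_n\otimes\End F)^G$. On a mirror outside $\mir_n$, the traces of $X_n$ on the eigenspaces are $N_\ell$-invariants of degree $n$, and therefore vanish.

Let $X=\sum_{1\le n<b}X_n$, and replace $\sigma$ by $\sigma\circ\sum_{0\le i<b}X^i/i!$. Then $\det(u_\ell|F_j)\equiv1\bmod t^b$ for all $\ell$ and $j$. By Lemma \ref{lem:line}(ii) we can change $\tau_\ell$ by an automorphism so that $\tau_\ell\equiv\sigma|_\ell\bmod t^b$. Define $\tau_\ell$ on the remaining mirrors by equivariance.

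The form $\prod_{\ell'\ne\ell}p_{\ell'}$ restricts to a nonzero multiple of $t^{b-1}$ on $\ell$ and to zero on the other mirrors. Hence the differences $\tau_\ell-\sigma|_\ell$ are the restrictions of a single homomorphism $R\otimes F\to E$. Adding it to $\sigma$ and averaging, we obtain an equivariant map $\varphi$ with $\varphi|_\ell=\tau_\ell$ for every mirror.
\end{proof}

\section{Cancellation Relative to the Mirrors}\label{sec:cancellation}
We now pass from $A$ to the whole plane. The one substantial result that we quote is the following.

\begin{Theorem}[Anderson \cite{An}]\label{thm:anderson}
Let $B\subset\C[x,y]$ be a subalgebra over which $\C[x,y]$ is integral, and suppose that the singular locus of $B$ is finite. Then every nonzero finitely generated projective $B$-module is the direct sum of a free module and a module of rank one.
\end{Theorem}

This applies to the normal ring $S$. If $P$ is a projective $S$-module of rank one, then $G$ acts trivially on the fibre of $R\otimes_SP$. So $R\otimes_SP\cong R$ by (B2), and $P\cong S$ on taking invariants. Therefore \emph{all finitely generated projective $S$-modules are free}.

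\begin{Lemma}\label{lem:elementary}
If $D$ is seminormal, then $\SL_k(S)\to\SL_k(S/J^c)$ is surjective for all $k\ge2$ and $c\ge1$.
\end{Lemma}
\begin{proof}
We show that the target is generated by elementary matrices. Let $c=1$ first. By seminormality, a matrix over $S/J$ of determinant one is a product of a constant matrix and of matrices that are the identity on all branches but one. Each of the latter has entries in a polynomial subring $\C[z]\subset S/J$, and the Euclidean algorithm applies. For general $c$ we may now assume that the matrix is the identity modulo $J$. Its diagonal entries are then units, and we conclude by Gaussian elimination and (\ref{eq:whitehead}) with $p=1$.
\end{proof}

Two equivariant maps are called congruent modulo an ideal $\mathfrak c\subset S$ if their difference lies in $\mathfrak c\Hom_G$, where $\Hom_G$ denotes the $S$-module of equivariant $R$-linear maps. The next lemma is the usual proof of Bass's cancellation theorem \cite{Ba}, arranged so as to preserve a congruence.

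\begin{Lemma}\label{lem:bass}
Let $M_0$ be a $G$-bundle of rank at least two, let $k\ge2$, and let $\mathfrak c=J^c$ with $c\ge1$. Suppose that $\iota:R^k\to M_0\oplus R^k$ is an equivariant split injection, congruent modulo $\mathfrak c$ to the standard inclusion. Then there is a map $R^{k-1}\to M_0\oplus R^{k-1}$ with the same properties and an isomorphic cokernel.
\end{Lemma}
\begin{proof}
Write $M_0\oplus R^k=M\oplus R$ with $M=M_0\oplus R^{k-1}$, and let $e\in M$ be a basis vector of $R^{k-1}$. The image of the last basis vector of $R^k$ is a nowhere vanishing section $(m,s)$, with $m\in\mathfrak cM^G$ and $s\in1+\mathfrak c$. It suffices to move this section to $(0,1)$ by an automorphism congruent to the identity. One can then divide by the last summand.

The automorphism $T(v,z)=(v+ze,z)$ sends $(m,s)$ to $(m+se,s)$. The section $m+se$ has no zeros on $A$ or on $\{s=0\}$. Since $M$ has rank at least three, (B3) gives $m'\in\mathfrak cM^G$ such that $m_1=m+se+sm'$ has no zeros at all. Choose $f\in\Hom_G(M,R)$ with $f(m_1)=1$. The automorphisms
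\[(v,z)\mapsto(v+zm',z),\qquad(v,z)\mapsto\big(v,z+(1-s)f(v)\big),\qquad(v,z)\mapsto\big(v-z(m_1-e),z\big)\]
are all congruent to the identity. Applied in this order, they take $(m+se,s)$ to $(e,1)$. Finally, $T^{-1}$ takes $(e,1)$ to $(0,1)$. The composite of all five maps is congruent to $T^{-1}T=1$.
\end{proof}

The last free summand needs a different argument. Following Suslin \cite{Su}, we extract a square root on a finite set. The endomorphism (\ref{eq:swantowber}) below is an equivariant version of the completion of a unimodular row $(a^2,b,c)$ found by Swan and Towber \cite{ST}.

\begin{Lemma}\label{lem:suslin}
For every $G$-bundle $M$ of rank $r\ge2$ there is an integer $c\ge1$ with the following property. If $m\in M^G$ and $s\in1+J^c$ have no common zero, then $(M\oplus R)/R(m,s)\cong M$ as $G$-bundles.
\end{Lemma}
\begin{proof}
For $m\in M^G$ let $O(m)=\{f(m)\;|\;f\in\Hom_G(M,R)\}$. This is an ideal of $S$, and outside $A$ it has the same zeros as $m$. By (B3), some $m_0\in M^G$ has finitely many zeros outside $A$. We choose $c$ such that $J^c\subset O(m_0)$ locally at every point of $D$.

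If $r=2$, (B2) provides a nondegenerate alternating form $\langle\,,\rangle$ on $M$ and a character $\chi$ such that $g\langle v,w\rangle=\chi(g)\langle gv,gw\rangle$. As $G$ acts faithfully on $R$, there are nonzero $e,e'\in R$ with $ge=\chi(g)^{-1}e$ and $ge'=\chi(g)e'$. Put $\varepsilon=ee'\in S$. If $r\ge3$, put $\varepsilon=1$.

The isomorphism class of the quotient does not change when we add an element of $sM^G$ to $m$, or an element of $O(m)$ to $s$. Since $s$ is a unit modulo $J^{c+1}$, we may assume that $m\equiv m_0$ modulo $J^{c+1}M^G$. We then add an element of $sJ^{c+1}M^G$, as in (B3). The set $\Sigma$ of zeros of $m$ outside $A$ is now finite and disjoint from $\{\varepsilon s=0\}$, and it is empty if $r\ge3$. Moreover,
\[O(m)+J^{c+1}=O(m_0)+J^{c+1},\]
so Nakayama's lemma shows that $J^c\subset O(m)$ locally along $D$.

If $r\ge3$, it follows that $s-1\in O(m)$. We may then replace $s$ by $1$, and the quotient is $M$.

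Let $r=2$. At each point of $\Sigma/G$ the localisation of $S/O(m)$ is Artinian, and $s$ is a unit in it, hence a square. By the Chinese remainder theorem there is $a\in1+\varepsilon J^c$ with $a^2\equiv s\bmod O(m)$. We replace $s$ by $a^2$. The element $a$ is a unit both modulo $\varepsilon$ and modulo $O(m)$. Hence there are $b\in S$ and $f\in\Hom_G(M,R)$ such that
\[ab+\varepsilon q=1,\qquad q=f(m).\]
Write $f=\langle n,\cdot\,\rangle$, so that $gn=\chi(g)^{-1}n$. Then
\begin{equation}\label{eq:swantowber}
\Phi(v)=a^2\big(bv+e'\langle n,v\rangle n\big)+\varepsilon\langle m,v\rangle(em-2an)
\end{equation}
is an equivariant endomorphism of $M$, and $\Phi(m)\in a^2M$.

The map $B=b+e'\langle n,\cdot\,\rangle n$ has determinant $b^2$ and adjugate $B^\ast=b-e'\langle n,\cdot\,\rangle n$. The formula for the determinant of a rank one perturbation gives
\[\det\Phi=a^4b^2+a^2\varepsilon\,\langle m,B^\ast(em-2an)\rangle=a^2\big(a^2b^2+2ab\varepsilon q+\varepsilon^2q^2\big)=a^2.\]
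Let $Q=(M\oplus R)/R(m,a^2)$. The rule $(v,z)\mapsto\Phi(v)-z\,\Phi(m)/a^2$ defines an equivariant map $Q\to M$, whose composite with the natural map $M\to Q$ is $\Phi$. The natural map has cokernel $R/(a^2)$, so its determinant is $a^2$ up to a unit. Therefore $Q\to M$ is an isomorphism.
\end{proof}

\begin{Theorem}\label{thm:extension}
Suppose that $D$ is seminormal, and that $\varphi:M\to E$ is an equivariant map of $G$-bundles which is an isomorphism at every point of $A$. Then $E\cong M$.
\end{Theorem}
\begin{proof}
By (B2) we may assume that the rank $r$ is at least two. Let $c$ be given by Lemma \ref{lem:suslin} for $M$. By (B2) again, $\delta=\det\varphi$ can be regarded as an element of $S$. It has no zeros on $A$, so it is constant there, and we normalise it to lie in $1+J$. The binomial series gives $u\in1+J$ with $u^r\delta\in1+J^c$. Replacing $\varphi$ by $u\varphi$, we may assume that $\delta\in1+J^c$.

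The map $\varphi$ is injective. Its cokernel $K$ is supported on $\{\delta=0\}$, where $G$ acts freely, so $K=R\otimes_SK^G$. Choose a surjection $S^k\to K^G$ with $k\ge2$, and let $P$ be its kernel. Away from $\{\delta=0\}$ we have $P=S^k$. Near $\{\delta=0\}$ the ring $R$ is faithfully flat over $S$, and $K$ has projective dimension at most one over $R$. Hence $P$ is projective, and so it is free of rank $k$ by Theorem \ref{thm:anderson}. We obtain an exact sequence
\[0\longrightarrow R^k\stackrel{\beta}{\longrightarrow}R^k\longrightarrow K\longrightarrow0,\]
in which $\beta$ has entries in $S$. Both $\det\beta$ and $\delta$ generate the Fitting ideal of $K$, so we can rescale a basis vector of $P$ to make them equal. By Lemma \ref{lem:elementary}, a further change of basis of $P$ gives $\beta\equiv1\bmod J^c$.

Lift $R^k\to K$ to an equivariant map $\psi:R^k\to E$. Then $\psi\beta=\varphi\alpha$ for an equivariant map $\alpha:R^k\to M$, and the sequence
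\[0\longrightarrow R^k\xrightarrow{(-\alpha,\beta)}M\oplus R^k\xrightarrow{\varphi+\psi}E\longrightarrow0\]
is split exact. The automorphism $(v,w)\mapsto(v+\alpha w,w)$ changes the first map into $(\alpha(\beta-1),\beta)$, which is congruent to the standard inclusion modulo $J^c$. Lemma \ref{lem:bass} reduces $k$ to one, and Lemma \ref{lem:suslin} then shows that $E\cong M$.
\end{proof}

\section{An Obstruction in K\"ahler Differentials}\label{sec:differentials}
In this section we assume that $\Theta_n^G\ne0$ for some $n\ge1$. We choose coordinates in which $G<\GL_2(\Qbar)$. The mirrors are then defined over $\Qbar$, and we fix a nonzero $\theta\in\Theta_n^G$ with coefficients in $\Qbar$. Let
\[\Omega=\Omega^1_{\C/\Qbar}=\Omega^1_{\C/\mathbb{Q}}.\]
Write $\theta=\theta_1dx+\theta_2dy$. For a point $P=(x_0,y_0)$ of $V\setminus A$ we define
\[\theta(P)=\theta_1(P)\,dx_0+\theta_2(P)\,dy_0\in\Omega,\]
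and we extend this additively to zero-cycles. Since $\theta$ is invariant and $G$ is defined over $\Qbar$, we have $\theta(gP)=\theta(P)$ for all $g\in G$.

In terms of $u=y/x$, formula (\ref{eq:theta}) and partial fractions give
\begin{equation}\label{eq:partial}
\theta=x^{-n}\,\frac{h(1,u)\,du}{\prod_{\ell\in\mir_n}p_\ell(1,u)}=x^{-n}\sum_\ell c_\ell\,\frac{du}{u-u_\ell},\qquad c_\ell,u_\ell\in\Qbar.
\end{equation}
There is no polynomial part because $\deg h\le M_n-3$. In particular, if the slope $u_0=y_0/x_0$ is transcendental, then $\theta(P)$ is a nonzero multiple of $du_0$.

The following is an instance of the residue theorem for absolute differentials. We include a proof, since the behaviour at infinity is where the hypothesis $n\ge1$ enters.

\begin{Lemma}\label{lem:reciprocity}
Let $C\subset V$ be an irreducible closed curve disjoint from $A$, and let $\rho$ be a nonzero rational function on $C$. Then $\theta(\operatorname{div}\rho)=0$.
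\end{Lemma}
\begin{proof}
We may assume that $\rho$ is not constant. An element of $\Omega$ is zero if every derivation of $\C$ vanishes on it, so we fix such a derivation $\partial$. Extend it to $\C(C)$ by requiring $\partial\rho=0$, and put
\[w=\theta(\partial)=\theta_1\,\partial x+\theta_2\,\partial y\in\C(C).\]

Let $Q$ be a point of the smooth projective model of $C$, and $\pi\in\C(C)$ a local parameter at $Q$. On $\C(C)\subset\C((\pi))$ we have
\[\partial=\partial_0+(\partial\pi)\frac{d}{d\pi},\]
where $\partial_0$ applies $\partial$ to the coefficients of a Laurent series. Indeed, both sides agree on $\C(\pi)$. We claim that $\theta(\partial_0)$ and $\theta(d/d\pi)$ are regular at $Q$. We also claim that the value of $\theta(\partial_0)$ at $Q$ is $\partial$ applied to $\theta(P)$ if $Q$ lies over a point $P\in C$, and is zero if $Q$ lies at infinity.

Over points of $C$ this is clear. At infinity we may assume, by symmetry, that $x$ has a pole and $u$ is regular. The function $u$ is not constant, because $C$ does not contain the origin. The logarithmic derivative of $u-u_\ell$ is regular for $\partial_0$, and has at most a simple pole for $d/d\pi$. As $x^{-n}$ vanishes at $Q$, both claims follow from (\ref{eq:partial}).

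Let $e_Q$ be the ramification index of $\rho$ at $Q$. From $\partial\rho=0$ we get
\[\partial\pi=-\frac{\partial_0\rho}{d\rho/d\pi}.\]
This function vanishes at $Q$ if $Q$ is a zero or a pole of $\rho$, and otherwise it has a pole of order at most $e_Q-1$. Hence $w$ lies in the inverse different of $\rho$ at every point. Its trace to $\C(\rho)$ is therefore regular on $\mathbb{P}^1$, and so is constant. At a zero or pole $Q$ of $\rho$, the function $w$ is regular with value $\theta(\partial_0)(Q)$. Equating the values of the trace at $0$ and $\infty$ gives
\[\sum_Q\ord_Q(\rho)\;\theta(\partial_0)(Q)=0.\]
The left hand side is $\partial$ applied to $\theta(\operatorname{div}\rho)$.
\end{proof}

If a section $m$ of a bundle of rank two has finitely many zeros, we write $Z(m)$ for the cycle of its zero scheme. The sections in the next lemma need not be invariant.

\begin{Lemma}\label{lem:sections}
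Let $m$ and $m'$ be sections of a bundle of rank two on $V$, each with finitely many zeros. If $m\wedge m'$ has no zeros on $A$, then $\theta(Z(m))=\theta(Z(m'))$.
\end{Lemma}
\begin{proof}
The divisor $B=\{m\wedge m'=0\}$ is disjoint from $A$ and contains both zero schemes. Neither section vanishes at a generic point of $B$. Hence $m=\rho m'$ on $B$, for a unit $\rho$ of the total ring of fractions of $B$. The ideals of the two zero schemes in $\mathcal O_B$ differ by the factor $\rho$. If $B$ has components $B_i$ with multiplicities $n_i$, it follows that
\[Z(m)-Z(m')=\sum_in_i\operatorname{div}(\rho|_{B_i}),\]
by the usual properties of lengths \cite[\S1.7 and Appendix A]{Fu}. Now apply Lemma \ref{lem:reciprocity}.
\end{proof}

Equivariance is used through the following rigidity property.

\begin{Lemma}\label{lem:rigid}
Every equivariant automorphism of the bundle $A\times V$ over $A$ is a constant scalar.
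\end{Lemma}
\begin{proof}
Over a mirror $\ell$, the automorphism commutes with $H_\ell$, which acts on $V$ by two distinct characters. It is therefore diagonal, with nowhere vanishing polynomial entries, and so it is constant. Thus it agrees everywhere with its value at the origin, which commutes with $G$. There are at least three mirrors, so $\Gbar$ is not cyclic and $V$ is irreducible. Schur's lemma completes the proof.
\end{proof}

\begin{Theorem}\label{thm:nontrivial}
If $\Theta_n^G\ne0$ for some $n\ge1$, then there is a continuum of pairwise non-isomorphic nontrivial $G$-bundles with fibre $V$.
\end{Theorem}
\begin{proof}
Put $s=1-\prod_{\ell\in\mir}p_\ell^{|G|}\in S$. The curve $C=\{s=0\}$ is smooth by Euler's identity, possibly disconnected, and disjoint from $A$. For $P\in C$, consider the equivariant line bundle $L=\mathcal O_C(\sum_{g\in G}gP)$. The bundle $V^\ast\otimes L$ on $C$ has rank two, so by (B3) it has an invariant section without zeros. This is an equivariant surjection $\lambda:R\otimes V\to L$. Its kernel $E_P$ is a $G$-bundle, and it coincides with $R\otimes V$ outside $C$. In particular, it has fibre $V$, and its restriction to $A$ is $A\times V$.

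For general $v\in V$, the section $\lambda(v)$ does not vanish identically on any component of $C$. We compute the zeros of the section $sv$ of $E_P$, which all lie on $C$. Let $v,v'$ be a basis of $V$. At a point where $\lambda(v)$ generates $L$, the section $sv$ is part of a local basis of $E_P$. At any other point of $C$ we have $\lambda(v)=f\lambda(v')$ for a local function $f$ on $V$. Then $v-fv'$ and $sv'$ form a local basis of $E_P$, and
\[sv=s\,(v-fv')+f\,(sv').\]
Thus $Z(sv)$ is the divisor of the section $\lambda(v)$ of $L$. It is linearly equivalent to $\sum_ggP$, and Lemma \ref{lem:reciprocity} gives
\begin{equation}\label{eq:invariant}
\theta(Z(sv))=|G|\,\theta(P).
\end{equation}

Suppose that $\psi:E_P\to E_{P'}$ is an equivariant isomorphism. By Lemma \ref{lem:rigid} it is a constant scalar over $A$. For general $v$ and $v'$, the sections $\psi(sv)$ and $sv'$ of $E_{P'}$ are therefore independent at every point of $A$. Lemma \ref{lem:sections} and (\ref{eq:invariant}) yield $\theta(P)=\theta(P')$. In the same way, an isomorphism $\psi:E_P\to R\otimes V$ yields $\theta(P)=0$, since we can compare $\psi(sv)$ with the nowhere vanishing section $v'$.

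Every line through the origin that is not a mirror meets $C$. We may therefore let the slope of $P$ run through a transcendence basis of $\C$ over $\Qbar$. By (\ref{eq:partial}), the corresponding elements $\theta(P)\in\Omega$ are linearly independent. In particular, they are distinct and nonzero.
\end{proof}

\section{The Equivariant Serre Problem on the Plane}\label{sec:main}
We can now state the solution of the problem.

\begin{Theorem}\label{thm:main}
For a finite subgroup $G$ of $\GL_2(\C)$, acting on $V=\C^2$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every $G$-equivariant algebraic vector bundle on $V$ is trivial.
\item[(2)] Every such bundle with fibre $V$ is trivial.
\item[(3)] The branch curve of $V\to V/G$ is seminormal.
\item[(4)] For every $n\ge1$, at most $n+1$ mirrors $\ell$ have the property that $k_\ell$ divides $n$.
\end{enumerate}
If these conditions fail, there is a continuum of pairwise non-isomorphic equivariant bundles of rank two.
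\end{Theorem}
\begin{proof}
Conditions (3) and (4) are equivalent by Proposition \ref{prop:numerical}. If they hold, then (1) follows from Proposition \ref{prop:mirrors} and Theorem \ref{thm:extension}, and (1) implies (2). If they fail, then some $\Theta_n^G$ is nonzero by Proposition \ref{prop:numerical}. Theorem \ref{thm:nontrivial} then shows that (2) fails, and proves the last statement.
\end{proof}

Condition (4) is automatic when there are at most two mirrors. This covers the abelian groups, in agreement with \cite{MMP}, and the groups without reflections. At the other extreme we have the following.

\begin{Corollary}
Let $G<\GL_2(\C)$ be a finite group generated by complex reflections. Then all $G$-bundles on $\C^2$ are trivial if and only if $G$ is abelian.
\end{Corollary}
\begin{proof}
We may assume $G\ne1$. The quotient $V/G$ is a plane, in which $D$ is a weighted homogeneous curve. If $D$ is seminormal, it is smooth or has an ordinary node at the origin. The local fundamental group of its complement is then abelian. By homogeneity it is the fundamental group of $(V\setminus A)/G$, of which $G$ is a quotient. The converse was noted above.
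\end{proof}

Recall that $G$ is primitive if $\Gbar$ is tetrahedral, octahedral or icosahedral.

\begin{Corollary}
If $G$ is primitive and contains more than $60$ scalars, then all $G$-bundles on $\C^2$ are trivial. Hence only finitely many conjugacy classes of primitive groups admit nontrivial bundles.
\end{Corollary}
\begin{proof}
There are at most $62$ mirrors, and $|Z|$ divides every $k_\ell$. So $M_n\ge n+2$ implies $|Z|\le n\le60$. This bounds the order of $G$.
\end{proof}

The negative half of the theorem also has a consequence in higher dimensions.

\begin{Corollary}
Let $W$ be a representation of a finite group. Suppose that it has a two-dimensional subrepresentation $V$, and that the image of the group in $\GL(V)$ violates (4). Then $W$ carries a continuum of pairwise non-isomorphic equivariant bundles of rank two.
\end{Corollary}
\begin{proof}
Pull back the bundles of Theorem \ref{thm:nontrivial} along an equivariant projection $W\to V$. Restriction to $V$ recovers them.
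\end{proof}

\section{Concluding Remarks}
For a finite linear group on the plane, the equivariant Serre problem is decided by the singularity of the branch curve, and it can be tested on bundles with a single fibre, namely $V$. The singularity of the quotient surface itself is no obstruction. When the answer is negative, we have constructed many bundles but have not classified them.

Our theorem concerns faithful actions. If a finite group acts on the plane with a kernel, one also has to consider bundles twisted by classes in Schur multipliers, and we do not treat these. In higher dimensions the general position and cancellation arguments of Section \ref{sec:cancellation} no longer suffice, and it would be interesting to know what replaces condition (3).

Finally, the two halves of the proof depend differently on the ground field. Sections \ref{sec:restriction} and \ref{sec:cancellation} are valid over every algebraically closed field of characteristic zero. The obstruction of Section \ref{sec:differentials} needs transcendental numbers, and it vanishes identically over $\Qbar$. We leave open which groups admit nontrivial bundles over that field.

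\appendix
\section{Examples Illustrating Theorem \ref{thm:main}}
We write $\mu_z$ for the group of scalar matrices whose entries are $z$-th roots of unity.

\begin{Example}[Dihedral groups]\normalfont
Let $m\ge3$, and let $G$ be generated by $\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta$ a primitive $m$-th root of unity, and by the exchange of $x$ and $y$. There are $m$ mirrors. They have $k_\ell=1$ if $m$ is odd and $k_\ell=2$ if $m$ is even. Thus (4) fails for every $m\ge3$. For $m=3$, the invariant form of Section \ref{sec:differentials} is
\[\theta=\frac{x\,dy-y\,dx}{x^3-y^3},\]
and the branch curve is an ordinary cusp.
\end{Example}

\begin{Example}[Adding scalars]\normalfont
Let $G=S_3\times\mu_z$, where $S_3$ is the group of the previous example with $m=3$, and $z>1$ is prime to $6$. The mirrors are still the three mirrors of $S_3$, but now $k_\ell=z\ge5$. So (4) holds, and all $G$-bundles are trivial. A positive answer to the equivariant Serre problem is therefore not inherited by subgroups, even by direct factors.
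\end{Example}

\begin{Example}[Icosahedral groups]\normalfont
A finite subgroup of $\GL_2(\C)$ with icosahedral image has the form $\mu_z\cdot\Gamma$, where $\Gamma<\SL_2(\C)$ is the binary icosahedral group and $z$ is even. The exceptional orbits of sizes $30$, $20$ and $12$ consist of mirrors exactly when $z$ is divisible by $4$, $3$ and $5$ respectively. In all cases $k_\ell=z$. Hence nontrivial bundles exist if and only if the number of mirrors is at least $z+2$. The fifteen values of $z$ for which this happens are listed in Table \ref{tab:ico}.
\begin{table}[ht]
\caption{The icosahedral groups $\mu_z\cdot\Gamma$ with nontrivial equivariant bundles.}\label{tab:ico}
\begin{center}
\begin{tabular}{ll}\hline
Number of mirrors & $z$\\ \hline
$12$ & $10$\\
$20$ & $6,\ 18$\\
$30$ & $4,\ 8,\ 16,\ 28$\\
$32$ & $30$\\
$42$ & $20,\ 40$\\
$50$ & $12,\ 24,\ 36,\ 48$\\
$62$ & $60$\\ \hline
\end{tabular}
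\end{center}
\end{table}
\end{Example}

\end{document}
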